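\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\ga{\gamma}
\def\R{\mathbb{R}}
\def\sA{\mathscr A}
\def\BB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\SS{{\mathcal S}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Amplitude bounds for adverse vorticity]{A short proof of the amplitude bound for steady water waves with adverse vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haziot and Strauss proved an absolute bound on the amplitude of periodic steady water waves with small adverse constant vorticity. We give a short proof in the physical plane, by integrating the square of a holomorphic velocity from crest to trough. It yields a smaller bound and needs none of their assumptions on the slope, the convexity, the flux or the Bernoulli constant. A separate argument bounds the amplitude for adverse vorticity of any size.
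\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}

Seen from a frame that travels with it, a steady two-dimensional water wave occupies a fixed region $\Omega$ of the $(X,Y)$-plane. This region lies between the bed $\BB=\{Y=0\}$ and a free surface $\SS$, a simple $C^{1,\alpha}$ curve in $\{Y>0\}$ which may overhang. If the vorticity is a constant $\ga$, the stream function $\Psi\in C^\infty(\Omega)\cap C^{1,\alpha}(\overline\Omega)$ satisfies
\begin{equation}\label{stream}
\begin{aligned}
\Delta\Psi&=-\ga &&\text{in }\Omega,\\
\Psi&=0 &&\text{on }\SS,\\
\Psi&=-m &&\text{on }\BB,\\
|\nabla\Psi|^2+2gY&=Q &&\text{on }\SS.
\end{aligned}
\end{equation}
The constants are the gravity $g>0$, the mass flux $m$ and the Bernoulli constant $Q$. All our waves have period $2\pi$ in $X$. With the convention $m<0$, the vorticity is called \emph{adverse} if $\ga>0$ and \emph{favorable} if $\ga\le0$. The \emph{amplitude} is $\sA=\max_\SS Y-\min_\SS Y$.

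The waves of interest are those of Constantin, Strauss and V\u{a}rv\u{a}ruc\u{a}. The properties we use are stated precisely in Section~\ref{sect:properties}.

\begin{theorem}[\cite{CSV1}]\label{thm:curve}
For each $g>0$, $d>0$ and $\ga\in\R$, there is a global continuous curve $\CC$ of symmetric solutions of \eqref{stream} with conformal depth $d$. It starts at a laminar flow, and its other members have one crest and one trough per period. The constants $m$ and $Q$ vary along $\CC$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\ell=\min\{d,\pi\}$. If $\ga^2\ell\le g/18$, then every wave on $\CC$ satisfies
\[
\sA<4\ell .
\]
\end{theorem}

This contains the main theorem of Haziot and Strauss \cite[Theorem 1.3]{HS}, which states that $\sA$ is uniformly bounded on $\CC$ if $\ga>0$ is small and either the slope $N$ or the convexity $M$ of the profile is bounded. The explicit form of their theorem involves the number $\beta_*=\beta(\pi/2)$, where $\beta$ is the kernel of the periodic Hilbert transform for a strip of depth $d$. It asserts that $\sA<12\pi/\beta_*<104$ provided that $\ga|m|<gd$, that $\ga^2Q^2<8dg^3$, and that one of the following two pairs of conditions holds:
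\begin{align}
N\ga^2&<\frac{g\beta_*}{8}, &
\ga^2&<\frac{g\beta_*^2}{77\pi^2(\frac12+\frac1d)};\label{HS1}\\
\sqrt M\,\ga^2&<\frac{\pi g}{4}\Big(\frac{\beta_*}{12\pi}\Big)^{3/2}, &
\ga^2&<\frac{g\beta_*^2}{72\pi^2(\frac12+\frac1d)}.\label{HS2}
\end{align}
In both cases the last inequality in \eqref{HS2} is satisfied. It is the only one that we need.

\begin{corollary}\label{cor:HS}
If $\ga^2<g\beta_*^2\big/\big(72\pi^2(\frac12+\frac1d)\big)$, then every wave on $\CC$ satisfies $\sA<8\pi/\beta_*$ and $\sA<4\pi$.
\end{corollary}

If the constant is allowed to grow with $\ga$, one can also dispense with smallness, with symmetry and with the curve $\CC$. The next theorem is independent of the results above.

\begin{theorem}\label{thm:all}
Every $2\pi$-periodic solution of \eqref{stream} with $\ga\ge0$ and $m\le0$ satisfies
\[
\sA\le 3\pi+\frac{9\pi^2\ga^2}{8g}.
\]
\end{theorem}

\subsection{History}

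For favorable vorticity, the amplitude along $\CC$ was bounded in \cite{CSV2}, and a simpler proof was given in \cite{HS}. Lokharu, Wahl\'en and Weber \cite{LWW} treated unidirectional flows with favorable vorticity, without periodicity or symmetry. Lokharu and Wheeler \cite{LW} obtained a bound for unidirectional flows with strong adverse vorticity.

The closest work to ours is \cite{HS}. There a nonlocal equation for the profile in conformal variables is evaluated at the crest and at the trough. Its quadratic and cubic terms are estimated through the kernel $\beta$, and $N$ or $M$ is used to control the singularity in the cubic term. The result is a polynomial inequality for $\sA$, and the connectedness of $\CC$ then gives the bound. We take from \cite{HS} the comparison of crest with trough and the final appeal to connectedness. We replace the nonlocal equation and the kernel estimates by the maximum modulus principle.

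The identity behind our proof is a form of the conservation of flow force, which goes back to Benjamin and Lighthill \cite{BL}. Flow force functions have been combined with maximum principles by Lokharu \cite{L1,L2}. The square of the holomorphic velocity already appears in the derivation of the nonlocal equation in \cite[Theorem 1]{CSV1}, and \eqref{surface} below is the physical-plane form of a boundary relation found there. The lower bound on the surface circulation in the proof of Theorem~\ref{thm:all} is of the kind used by Fan, Mao and Wang \cite{FMW} for a two-layer flow.

\subsection{Outline}

Section~\ref{sect:reformulation} introduces the holomorphic velocity and lists the properties of $\CC$. In Section~\ref{sect:adverse} we derive a cubic inequality for $\sA$, deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:HS} from it, and then prove Theorem~\ref{thm:all}.

\section{Reformulation}\label{sect:reformulation}
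\subsection{The holomorphic velocity}

Consider any periodic solution of \eqref{stream}. Let $h=\min_\SS Y$ be the height of the trough, let $t=Y-h$, and let $q=\sqrt{Q-2gh}$ be the speed at the trough. On $\SS$ we have $0\le t\le\sA$ and $|\nabla\Psi|^2=q^2-2gt$. At the crest this gives
\begin{equation}\label{q}
2g\sA\le q^2 .
\end{equation}
Since $\Delta\Psi=-\ga$, the function
\[
F=\Psi_Y+\ga t+i\Psi_X
\]
satisfies the Cauchy--Riemann equations, so it is a holomorphic function of $z=X+iY$ in $\Omega$. As $\Omega$ is simply connected, $F^2$ has a primitive. We denote its imaginary part by $\Theta\in C^1(\overline\Omega)$, so that
\begin{equation}\label{Theta}
\Theta_X=\im F^2,\qquad \Theta_Y=\re F^2,\qquad |\nabla\Theta|=|F|^2 .
\end{equation}

\begin{lemma}\label{lem:Theta}
The function $\Theta$ is constant on $\BB$, and
\begin{align}
|\nabla\Theta|&\le(q+|\ga|\sA)^2 &&\text{in }\overline\Omega,\label{gradient}\\
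d\Theta&=-(q^2-2gt-\ga^2t^2)\,dt &&\text{along }\SS.\label{surface}
\end{align}
\end{lemma}

\begin{proof}
On $\BB$ we have $\Psi_X=0$. Hence $F$ is real there and $\Theta_X=0$. By Schwarz reflection, $F$ extends to a periodic holomorphic function in the region between $\SS$ and its mirror image in $\BB$. The maximum modulus principle shows that $|F|$ attains its maximum on $\SS$, where $|F|\le|\nabla\Psi|+|\ga|t\le q+|\ga|\sA$. This proves \eqref{gradient}.

Along $\SS$ we have $\Psi_X\,dX=-\Psi_Y\,dt$, because $\Psi$ is constant there. Writing $w=\Psi_Y+\ga t$, we get
\[
d\Theta=2w\Psi_X\,dX+(w^2-\Psi_X^2)\,dt
=(w^2-2w\Psi_Y-\Psi_X^2)\,dt
=(\ga^2t^2-|\nabla\Psi|^2)\,dt ,
\]
which is \eqref{surface}.
\end{proof}

\subsection{Properties of the waves in $\CC$}\label{sect:properties}

In the construction of \cite{CSV1}, $\Omega$ is the image of the strip $\{-d<y<0\}$ under a conformal map $\xi(x,y)+i\eta(x,y)$ which extends to a homeomorphism of the closures. The functions $\xi-x$ and $\eta$ are $2\pi$-periodic in $x$, the first odd and the second even. The profile $\eta_0=\eta(\cdot,0)$ has average $d$ and is nonincreasing on $[0,\pi]$. The triple $(m,Q,\eta_0)\in\R^2\times C^{2,\alpha}$ varies continuously along $\CC$, and $\eta_0\equiv d$ at the starting point. We use only the following consequences.
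\begin{enumerate}
\item[(a)] The crest is $z_c=i(h+\sA)$ and the trough is $z_t=\pi+ih$. The segment $[0,z_c]$, which is the image of $\{x=0\}$, lies in $\overline\Omega$, and $\Psi_X=0$ on it by symmetry.
\item[(b)] $h\le d$, since the minimum of $\eta_0$ is at most its average.
\item[(c)] $\sA$ is continuous along $\CC$ and vanishes at the starting point.
\end{enumerate}
The curve may end at a profile that touches itself. The inequalities \eqref{q} and \eqref{key} pass to such an endpoint by continuity, so Theorem~\ref{thm:main} covers it as well.

\section{Adverse vorticity}\label{sect:adverse}
\subsection{A cubic inequality for the amplitude}

\begin{lemma}\label{lem:key}
Every wave on $\CC$ satisfies
\begin{equation}\label{key}
q^2\sA-g\sA^2-\tfrac13\ga^2\sA^3\le\ell\,(q+|\ga|\sA)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{surface} from the crest $t=\sA$ to the trough $t=0$ shows that the left side of \eqref{key} equals $\Theta(z_t)-\Theta(z_c)$.

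By (a), $F$ is real on the segment $[0,z_c]$, so $\Theta_Y=F^2\ge0$ there. Since $\Theta$ is constant on $\BB$, it follows that
\[
\Theta(z_c)\ge\Theta(ih)\ge\Theta(0)=\Theta(\pi).
\]
The trough is joined to the point $ih$ by a horizontal segment of length $\pi$, and to the point $\pi$ by a vertical segment of length $h\le d$. Both segments lie in the strip $\{0\le Y\le h\}\subset\overline\Omega$. Therefore \eqref{gradient} gives
\[
\Theta(z_t)-\Theta(z_c)\le\min\big\{\Theta(z_t)-\Theta(ih),\ \Theta(z_t)-\Theta(\pi)\big\}
\le\min\{\pi,d\}\,(q+|\ga|\sA)^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the conclusion fails, then by (c) some wave on $\CC$ has $\sA=4\ell$. For this wave, \eqref{q} and the hypothesis $\ga^2\ell\le g/18$ give
\[
0<g\sA\le\tfrac12q^2,\qquad \ga^2\sA^2=4\ga^2\ell\sA\le\tfrac29g\sA\le\tfrac19q^2 .
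\]
The left side of \eqref{key} is thus at least $4\ell q^2(1-\frac12-\frac1{27})=\frac{50}{27}\ell q^2$, while the right side is at most $\ell(\frac43q)^2=\frac{48}{27}\ell q^2$. This is a contradiction.
\end{proof}

It remains to compare our constants with those of \cite{HS}. This is the only place where $\beta$ appears.

\begin{proof}[Proof of Corollary~\ref{cor:HS}]
By definition, $\beta$ is the odd periodic kernel for which $\frac1{2\pi}\beta*$ maps $\cos nx$ to $\coth(nd)\sin nx$ for $n\ge1$. Subtracting the classical kernel $\cot(s/2)$, which corresponds to $d=\infty$, we have
\[
\beta(s)=\cot(s/2)+2\sum_{n\ge1}(\coth nd-1)\sin ns .
\]
At $s=\pi/2$ the series alternates and its nonzero terms decrease in absolute value. Hence
\[
1\le\beta_*\le1+2(\coth d-1)\le1+\frac2d,
\qquad\text{so that}\qquad \beta_*\ell\le\pi+2<2\pi .
\]
The hypothesis of the corollary now gives
\[
\ga^2\ell<\frac{g\beta_*^2\,\ell}{36\pi^2(1+\frac2d)}\le\frac{g\beta_*\ell}{36\pi^2}<\frac g{18}.
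\]
By Theorem~\ref{thm:main}, $\sA<4\ell$. Finally, $4\ell<8\pi/\beta_*$ and $4\ell\le4\pi$.
\end{proof}

\subsection{An alternative bound for vorticity of any size}

Here we estimate the circulation along one period of $\SS$ from above and from below. A square bracket denotes the average in $X$ at a fixed height $Y\in[0,h]$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that $\sA>0$, so that $q>0$ by \eqref{q}. The function $\Psi$ is periodic, superharmonic and nonnegative on $\partial\Omega$. Hence $\Psi\ge0$ in $\Omega$, and its outward normal derivative on $\SS$ is $-|\nabla\Psi|$.

Let $\Psi_0(Y)$ solve $\Psi_0''=-\ga$ with $\Psi_0(0)=-m$ and $\Psi_0(h)=0$. In the strip $0<Y<h$, the difference $\phi=\Psi-\Psi_0$ is harmonic. It vanishes on $\BB$ and is nonnegative on $Y=h$, so $\phi\ge0$. At a lowest point $z_t$ of $\SS$ we have $\phi=0$, whence $\phi_Y(z_t)\le0$. The average $[\phi]$ is linear in $Y$, nonnegative, and zero at $Y=0$, whence $[\phi_Y]\ge0$. Together these give
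\[
[\Psi_Y](h)\ge\Psi_0'(h)\ge\Psi_Y(z_t)\ge-q .
\]
Now apply the divergence theorem to one period of $\Omega$ and to one period of the strip, and subtract. The fluid above the level $Y=h$ has area $A_+\le2\pi\sA$ per period. With $d\sigma$ denoting arclength on one period of $\SS$, we obtain
\begin{equation}\label{upper}
\int_\SS|\nabla\Psi|\,d\sigma=\ga A_+-2\pi[\Psi_Y](h)\le2\pi(\ga\sA+q).
\end{equation}

On the other hand, one period of $\SS$ descends from $t=\sA$ to $t=0$ and climbs back. Since $d\sigma\ge|dt|$, and $2g\le q^2/\sA$ by \eqref{q},
\begin{equation}\label{lower}
\int_\SS|\nabla\Psi|\,d\sigma\ge2\int_0^{\sA}\sqrt{q^2-2gt}\,dt\ge2q\int_0^{\sA}\sqrt{1-t/\sA}\,dt=\tfrac43q\sA .
\end{equation}
Combining \eqref{upper} and \eqref{lower}, and using \eqref{q} once more, we find
\[
\sA\le\frac{3\pi}2\Big(1+\frac{\ga\sA}q\Big)
\le\frac{3\pi}2+\frac{3\pi\ga}{2}\sqrt{\frac{\sA}{2g}}
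\le\frac{3\pi}2+\frac\sA2+\frac{9\pi^2\ga^2}{16g},
\]
and the theorem follows.
\end{proof}

\end{document}
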